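\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thma}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Harnack's problem in $\rp^n$]
{New lower bounds in Harnack's problem in $\rp^n$, $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper improves the asymptotic lower bound for the maximal number of
components of a real hypersurface of degree $d$ in $\rp^n$, for every
$n\ge 4$. In $\rp^4$ the coefficient of $d^4$ goes up from $31/112$ to
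$121/432$. For the first Betti number in $\rp^4$ it goes up from $15/32$
to $10/21$.

The hypersurfaces are obtained by patchworking. The additional components
come from a pair of surfaces in $\R^3$ whose tropical limits are kept in a
special mutual position.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a non-singular real hypersurface of degree $d$ in the
projective $n$-space and let $\R X\subset\rp^n$ be its real part.
Harnack's problem, which is a part of Hilbert's sixteenth problem, asks for
the largest possible number of components of $\R X$. The same question can
be asked about any Betti number $b_i(\R X)$. (All homology in this paper is
taken with coefficients in $\Z_2$.) For $n=2$ the answer was found by
Harnack \cite{H}. For $n\ge 3$ even the leading term in $d$ is unknown.

There is a parallel problem for {\em double spaces}, i.e. for real double
coverings $Y$ of the projective $n$-space branched along a non-singular
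hypersurface of degree $2k$. Bihan \cite{B2} proved that the limits
$$\zeta_{i,n}=\lim_{d\to\infty}\frac{\max b_i(\R X)}{d^n},\qquad
\delta_{i,n}=\lim_{k\to\infty}\frac{\max b_i(\R Y)}{k^n}$$
exist and that
\begin{equation}\label{bihan}
\zeta_{0,n}\ge\frac1{2^n-2}\sum_{l=1}^{n-1}\zeta_{0,l}\,\delta_{0,n-l},
\qquad
\delta_{0,n}\ge\zeta_{0,n}+\sum_{l=1}^{n-1}\zeta_{0,l}\,\delta_{0,n-l}.
\end{equation}
We have $\zeta_{0,1}=\delta_{0,1}=1$ and $\zeta_{0,2}=\frac12$.
Brugall\'e \cite{Br} showed that $\delta_{0,2}=\frac74$. With these initial
values \eqref{bihan} gives $\zeta_{0,3}\ge\frac38$,
$\delta_{0,3}\ge\frac{21}8$, $\zeta_{0,4}\ge\frac{31}{112}$ and so on. To our
knowledge these have been the best lower bounds so far.

By the Smith--Thom inequality the sum of all Betti numbers of $\R X$ is at
most $d^n+O(d^{n-1})$, see \cite{DK}. Itenberg and Viro \cite{IV}
constructed {\em asymptotically maximal} hypersurfaces, for which this sum
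is equivalent to $d^n$. Their threefolds have $b_1\sim\frac{11}{24}d^4$.
The recursive construction of Arnal \cite{A}, applied to the surfaces of
Bihan and Brugall\'e, gives $\zeta_{1,4}\ge\frac{15}{32}$. On the other hand
$\zeta_{1,4}\le\frac12$ by Poincar\'e duality.

The main results of this paper improve the bound for $\zeta_{0,n}$ for
every $n\ge4$, the bound for $\delta_{0,n}$ for every $n\ge 3$ and the bound
for $\zeta_{1,4}$. The first few values, rounded down, are collected in
Figure \ref{numbers}.

\begin{figure}[h]
\centerline{
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $\delta_{0,3}$ & $\zeta_{0,4}$ & $\zeta_{0,5}$ & $\zeta_{0,6}$ &
$\zeta_{1,4}$\\
\hline
from \cite{B2}, \cite{Br}, \cite{A} & 2.625 & 0.2767 & 0.2132 & 0.1672 &
0.4687\\
\hline
this paper & 2.671 & 0.2800 & 0.2157 & 0.1693 & 0.4761\\
\hline
\end{tabular}}
\caption{\label{numbers} Lower bounds for $\zeta_{i,n}$ and $\delta_{i,n}$.}
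\end{figure}

The constructions rely on Viro's {\em patchworking} \cite{V2}. The
coefficients of a polynomial are taken to be powers of a small parameter, so
that its zero set converges to a tropical variety and looks like a
prescribed simpler variety near each vertex of the limit. The inequalities
\eqref{bihan} come from the doubled hypersurfaces $f^2=\eps g$ in which the
tropical limits of $\{f=0\}$ and $\{g=0\}$ are transverse. We show that for
$n=3$ a non-transverse position produces more bounded regions of
$\{f^2<\eps g\}$. The surface $\{f=0\}$ is partly made of floors, as in
Viro's construction of maximal surfaces \cite{V1}. We take a reducible plane
curve of the kind used by Brugall\'e and separate its two components: one of
them is the curve along which the floors are joined, while the other one
defines $g$. The bound for $b_1$ uses the same floors together with a count
of their components according to the sign of the equation inside.

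We do not find the exact value of any of the numbers in Figure
\ref{numbers}. Neither do we improve the bounds
$\frac38\le\zeta_{0,3}\le\frac5{12}$ for surfaces in $\rp^3$.

Section \ref{counts} introduces topological quantities that survive small
perturbations, and section \ref{grid} sets up the version of patchworking
that we need. Section \ref{doubling} reviews Bihan's construction in these
terms. The floors and the pair of plane curves are the subjects of sections
\ref{floors} and \ref{pair}. The precise statements of the results can be
found in section \ref{statements} and their proofs in section \ref{proofs}.

\section{Cycles and islands}\label{counts}
\subsection{Intersection ranks}
Let $V$ be a smooth $m$-manifold without boundary, not necessarily compact.

\begin{defn}
We denote by $\rho_i(V)$ the rank of the intersection pairing
$H_i(V)\times H_{m-i}(V)\to\Z_2$ and set $\rho(V)=\sum_i\rho_i(V)T^i$.
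\end{defn}

Inequalities between such polynomials are understood coefficientwise. We
have $\rho_i=\rho_{m-i}$, and $\rho_0(V)$ is the number of compact
components of $V$. If $V$ is compact then $\rho_i(V)=b_i(V)$. The K\"unneth
formula gives $\rho(V\times V')=\rho(V)\rho(V')$. If $V_1,\dots,V_N$ are
disjoint open subsets of $V$ then $\rho(V)\ge\sum\rho(V_j)$.

Throughout the paper we write
$$\pi_k(x)=(x+1)(x+2)\cdots(x+k).$$

\begin{exa}\label{join}
Let $J=\{(x,y,w)\in\R^2\times\R^*\ |\ \pi_k(x)+w\pi_k(y)=0\}$. Then
$$\rho_1(J)\ge k^2-4k-2.$$
Indeed, let $\bar J$ be the blowup of $\rp^1\times\rp^1$ at the $k^2$ points
$\pi_k(x)=\pi_k(y)=0$, so that $b_1(\bar J)=k^2+2$. The complement
$\Gamma=\bar J\smallsetminus J$ consists of the two lines at infinity and
the proper transforms of the $2k$ lines $\pi_k(x)\pi_k(y)=0$. It is a tree
of $2k+2$ circles. By the exact sequence
$H_1(J)=H^1(\bar J,\Gamma)\to H^1(\bar J)\to H^1(\Gamma)$ the image of
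$H_1(J)$ in $H_1(\bar J)$ has codimension at most $2k+2$. Restricting a
non-degenerate form to such a subspace lowers its rank by at most $4k+4$.
\end{exa}

\subsection{Islands and stability}
For analytic functions $f_1,\dots,f_c$ on an open set $\Omega\subset\R^n$
let $Z(f_1,\dots,f_c)$ be the manifold formed by those common zeros at which
the differentials are independent. For two functions $f,g$ on $\Omega$ we
put
$$D(g)=Z(w^2-g),\qquad D(f,g)=Z(f,\,w^2-g).$$
These are submanifolds of $\Omega\times\R$.

\begin{defn}
An {\em island} of an analytic function $g$ on a manifold is a compact
connected component of $\{g\ge0\}$ on which $g$ is not identically zero. We
denote by $\iota(g)$ the number of islands of $g$ in $\Omega$ and by
$\iota(f,g)$ the number of islands of $g$ on $Z(f)$. Furthermore, we set
$$\mu(f,g)=\iota(w^2+f,\,g)+\iota(w^2-f,\,-g).$$
\end{defn}

Thus $\mu(f,g)$ counts those compact components of the two sets
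\begin{equation}\label{twosets}
\{f\le0,\ g\ge0\}\qquad\text{and}\qquad\{f\ge0,\ g\le0\}
\end{equation}
on which $g\not\equiv0$, provided that $0$ is a regular value of $f$. Such a
component contributes $1$ if it meets $\{f=0\}$ and $2$ otherwise. Note that
$\mu(-f,-g)=\mu(f,g)$.

\begin{exa}\label{muexa}
In $\R^2$ we have $\mu(1,h)=2\iota(-h)$. Counting the cells of a
checkerboard we also get $\mu(\pi_k(x),\pi_l(y))=\frac12kl+O(k+l)$.
\end{exa}

Let $\varphi$ be a tuple of analytic functions on $\Omega$. By the {\em
counts} of $\varphi$ we mean the numbers $\rho_i(Z(f))$, $\rho_i(D(g))$,
$\rho_i(D(f,g))$, $\iota(\pm g)$, $\iota(f,g)$ and $\mu(f,g)$, where $f$ and
$g$ are members of $\varphi$. They do not change under analytic changes of
coordinates, or when the members of $\varphi$ are multiplied by positive
analytic functions (rescale $w$). Each count on $\Omega$ is at least the sum
of the same counts on any disjoint open subsets of $\Omega$.

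\begin{lem}\label{stable}
Suppose that the counts of $\varphi$ are finite. Then there exist a
relatively compact open set $U\subset\Omega$ and $\eps>0$ such that the
counts of any analytic tuple on $U$ which is $\eps$-close to $\varphi$ in
$C^1(U)$ are at least those of $\varphi$. The same holds for
$\rho(Z(f_1,\dots,f_c))$.
\end{lem}
\begin{proof}
Let $V$ be one of the manifolds involved. Choose a relatively compact open
set $W\subset V$ which contains cycles realizing the ranks $\rho_i(V)$ as
well as all the islands. By the implicit function theorem the perturbed
manifold contains an open subset which is a small section of a tubular
neighborhood of $W$. This takes care of $\rho$.

The islands of $g$ have disjoint compact neighborhoods in $W$ with $g<0$ on
their frontiers. After the perturbation $g$ is still negative on each of
these frontiers and positive somewhere inside. Hence each neighborhood still
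contains an island.
\end{proof}

In particular, adding a small constant we can make $0$ a regular value of a
polynomial without decreasing its counts.

\subsection{Cycles of a double space}
Here we detect cycles by linking numbers, as it is done in \cite{IV} and
\cite{A}.

\begin{lem}\label{double}
Let $0$ be a regular value of a polynomial $g$ on $\R^n$. Then
$\rho_0(D(g))=\iota(g)$. Furthermore,
\begin{align*}
\rho_1(D(g))&\ge 2\iota(-g)-2 &&\text{if } n=2,\\
\rho_1(D(g))&\ge \tfrac12\rho_1(Z(g))+\iota(-g)-1 &&\text{if } n=3.
\end{align*}
\end{lem}
\begin{proof}
The manifold $D(g)$ is the double of $\{g\ge0\}$, which gives the first
claim. For $0<i<n$ let $L_i$ be the rank of the linking pairing between
$H_i(\{g>0\})$ and $\tilde H_{n-1-i}(\{g<0\})$. An $i$-cycle $\alpha$ in
$\{g>0\}$ lifts to a cycle $\hat\alpha$ in the upper sheet of $D(g)$. A
reduced $(n-1-i)$-cycle $\beta$ in $\{g<0\}$ bounds a generic chain in
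$\R^n$, and the full inverse image of this chain is an $(n-i)$-cycle
$\check\beta$ in $D(g)$. We have $\hat\alpha\cdot\check\beta=\lk(\alpha,\beta)$.
Two lifts $\hat\alpha$, $\hat\alpha'$ of complementary dimensions have zero
intersection number, since it can be computed in $\R^n$. Thus the
intersection matrix of these cycles is block-triangular and
$$\rho_1(D(g))\ge L_1+L_{n-1}.$$

The boundary of a small regular neighborhood of an island of $-g$ is an
$(n-1)$-cycle in $\{g>0\}$. Choose a point inside each of these islands.
Linking the cycles with pairs of the points we get $L_{n-1}\ge\iota(-g)-1$.

Let $n=3$. A $1$-cycle $\gamma$ on $Z(g)$ can be pushed to cycles
$\gamma_\pm$ in $\{\pm g>0\}$, and
$\gamma\cdot\gamma'=\lk(\gamma_+,\gamma'_-)+\lk(\gamma'_+,\gamma_-)$.
Therefore $\rho_1(Z(g))\le2L_1$.
\end{proof}

\section{Patchworking along a grid}\label{grid}
\subsection{Blocks and formats}
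We need only the easy half of Viro's theorem, but for several polynomials
at once.

\begin{defn}
A {\em format} is a sequence $[\ell_1,\dots,\ell_n]$ of vectors
$\ell_i\in\Z_{\ge0}^r$. A tuple $\psi=(\psi^1,\dots,\psi^r)$ of real
polynomials has this format if the degree of $\psi^j$ in $x_i$ does not
exceed the $j$th entry of $\ell_i$, for all $i$ and $j$. For $r=1$ a format
is called a {\em multidegree}.

A {\em block} is an $r$-tuple $\varphi$ of Laurent polynomials defined on an
open semialgebraic set $\Omega\subset\R^n$. Unless stated otherwise,
$\Omega=\R^n$.
\end{defn}

\begin{defn}\label{carry}
A format {\em carries} a finite list of blocks $(\varphi_m,\Omega_m)$ if the
following holds. For any relatively compact open sets $U_m\subset\Omega_m$
and any $\eps>0$ there exist
\begin{itemize}
\item a tuple $\psi$ of this format,
\item analytic open embeddings $e_m:U_m\to\R^n$ with disjoint bounded
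images,
\item positive analytic functions $\lambda^j_m$ on $U_m$,
\end{itemize}
such that $\lambda_m^j\cdot(\psi^j\circ e_m)$ is $\eps$-close to
$\varphi_m^j$ in $C^1(U_m)$ for all $j$ and $m$.
\end{defn}

By Lemma \ref{stable}, in this case there is a tuple of the given format
each of whose counts is at least the sum of the corresponding counts of the
blocks.

\begin{lem}\label{gridlem}
For every $i=1,\dots,n$ let $\ell_{i,1},\dots,\ell_{i,N_i}\in\Z^r_{\ge0}$.
Suppose that for each $q=(q_1,\dots,q_n)$, $1\le q_i\le N_i$, the format
$[\ell_{1,q_1},\dots,\ell_{n,q_n}]$ carries a (possibly empty) list of
blocks. Then the format $[\ell_1,\dots,\ell_n]$, where
$$\ell_i=\sum_{p=1}^{N_i}\bigl(\ell_{i,p}+(1,\dots,1)\bigr),$$
carries the union of these lists.
\end{lem}
\begin{proof}
For each $q$ choose a tuple $\psi_q$ as in Definition \ref{carry}, for
slightly larger sets $U_m$ and a smaller $\eps$. Take $\psi_q=0$ if the list
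is empty. After a translation the closures of the images of the embeddings
lie in the open positive orthant.

Fix $j$. For each $i$ place consecutive integer segments
$I_{i,1},\dots,I_{i,N_i}$ on $[0,\infty)$, starting from $0$ and separated by
gaps of length $1$, so that the length of $I_{i,p}$ is the $j$th entry of
$\ell_{i,p}$. Let $\nu_i$ be a convex piecewise-linear function with slope
$2p$ on $I_{i,p}$ and slope $2p+1$ on the following gap. Multiply $\psi_q^j$
by a monomial $M_q$ so that its exponents lie in the box
$\prod_iI_{i,q_i}$. Write $\sum_qM_q\psi^j_q=\sum_ac_ax^a$ and set
$$\psi^j_t=\sum_ac_a\,t^{\nu_1(a_1)+\dots+\nu_n(a_n)}x^a .$$
The function $\nu_i(a)-2pa$ attains its minimum exactly on $I_{i,p}$. Hence,
after the substitution $x_i=t^{-2q_i}X_i$ and division by a power of $t$,
the polynomial $\psi^j_t$ tends to $M_q\psi^j_q(X)$ as $t\to+0$. The
substitution does not depend on $j$, and $M_q>0$ on the positive orthant.
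For small $t$ the substitutions with distinct $q$ take given compact subsets
of this orthant to disjoint sets.
\end{proof}

\subsection{Densities}
For a multidegree $a=[a_1,\dots,a_n]$ put $|a|=n!\,a_1\cdots a_n$.

\begin{defn}\label{density}
A polynomial $p=\sum p_iT^i$ with $p_i\ge0$ is a {\em $Z$-density} in
dimension $n$ if for every $\eps>0$ and every $a$ with sufficiently large
entries there is a polynomial $f$ of multidegree $a$ such that
$\rho_i(Z(f))\ge(p_i-\eps)|a|$ for all $i$. Replacing $Z(f)$ with $D(f)$ we
get the definition of a {\em $D$-density}.
\end{defn}

Clearly, a limit of densities is a density.

\begin{prop}\label{transfer}
It suffices to check the condition of Definition \ref{density} along one
sequence of multidegrees with $\min_ia_i\to\infty$.

If $p$ is a $Z$-density then there are non-singular real projective
hypersurfaces $X_d$ of degree $d$ with $b_i(\R X_d)\ge(p_i-o(1))d^n$ for all
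$i$. If $p$ is a $D$-density then there are double spaces $Y_{2k}$ with
$b_i(\R Y_{2k})\ge(p_i-o(1))(2k)^n$ for all $i$.
\end{prop}
\begin{proof}
Fix $f$ of multidegree $a$. By Lemma \ref{gridlem} a multidegree $a'$
carries $\prod_i\lfloor a'_i/(a_i+1)\rfloor$ copies of $f$. Letting first
$a'$ and then $a$ go to infinity we get the first claim.

In the proof of that lemma let us now put copies of $f$ only at the points
$q$ with $\sum q_i(a_i+1)\le d$. The resulting polynomial has total degree
at most $d$, and the number of copies is equivalent to
$d^n/(n!\prod(a_i+1))$. A small generic perturbation of this polynomial in
degree $d$ defines a non-singular projective hypersurface and does not
decrease the counts. Its manifold $Z$ is an open subset of $\R X_d$, and for
$d=2k$ its manifold $D$ is an open subset of $\R Y_{2k}$.
\end{proof}

\subsection{Plane curves}
Recall that an oval of a plane curve of even degree is called even or odd
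according to the parity of the number of ovals surrounding it. We use the
following two results.

\begin{thma}[Brugall\'e \cite{Br}; Petrovsky \cite{P}]\label{brug}
There exist non-singular real plane curves of degree $2k$ with
$(\frac74-o(1))k^2$ even ovals. For any non-singular curve of degree $2k$
the number of even ovals exceeds the number of odd ovals by at most
$\frac32k(k-1)+1$.
\end{thma}

\begin{prop}\label{plane}
There exist polynomials $h_a(x,y)$ of multidegree $a$, with $0$ as a regular
value, such that
$$\iota(-h_a)\ge(\tfrac7{16}-o(1))|a|,\qquad
\iota(h_a)\ge(\tfrac1{16}-o(1))|a|$$
as $\min(a_1,a_2)\to\infty$.
\end{prop}
\begin{proof}
The curves of Theorem \ref{brug} have at least $(\frac14-o(1))k^2$ odd
ovals. A generic line meets at most $k$ ovals. Send such a line to infinity
and choose an affine equation $h$ which is negative just inside the even
ovals. Each oval missing the line is the outer boundary of an island of $-h$
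or of $h$. Thus for $d=2k$ we have $\iota(-h)\ge(\frac7{16}-o(1))d^2$ and
$\iota(h)\ge(\frac1{16}-o(1))d^2$.

Translate the islands to the positive quadrant and consider
$$h(x,y)+(txy)^{d+1}\,h\Bigl(\frac1{tx},\frac1{ty}\Bigr).$$
This polynomial has multidegree $[d+1,d+1]$. As $t\to+0$ its first summand
dominates for $x,y$ of order $1$, and its second summand dominates for $x,y$
of order $1/t$. So it contains two copies of each island. Other multidegrees
are treated as in Proposition \ref{transfer}.
\end{proof}

\begin{exa}\label{seeds}
The polynomials $\pi_k$ show that in dimension $1$ we have the $Z$-density
$1$ and the $D$-density $\frac12(1+T)$. By Proposition \ref{plane} and Lemma
\ref{double}, in dimension $2$ we have the $Z$-density $\frac12(1+T)$ and
the $D$-densities
$$\tfrac1{16}(1+14T+T^2)\qquad\text{and}\qquad\tfrac7{16}.$$
The last two are given by $h_a$ and $-h_a$ respectively.
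\end{exa}

\section{Doubled hypersurfaces}\label{doubling}
The construction of this section is due to Bihan \cite{B1}, \cite{B2}. We
need it for all Betti numbers and for rectangular Newton polytopes, so we
include the proofs.

\subsection{A recursion for densities}
\begin{prop}\label{recursion}
Let $n\ge2$. For $l=1,\dots,n-1$ let $p^{(l)}$ be a $Z$-density and
$q^{(l)}$ a $D$-density in dimension $l$. Then
$$\frac1{1-2^{1-n}}\sum_{l=1}^{n-1}2^{-l}\,p^{(l)}q^{(n-l)}$$
is a $Z$-density in dimension $n$.
\end{prop}
\begin{proof}
Let $p^{(n)}$ be any $Z$-density in dimension $n$ and set $q^{(0)}=2$. Apply
Lemma \ref{gridlem} to pairs, with $\ell_{i,1}=(m,0)$ and
$\ell_{i,2}=(0,2m)$. A point of the grid is determined by the set $I$ of
those $i$ for which $q_i=1$. For $\#I=l\ge1$ we put there a block
$(f_I,g_I)$. Here $f_I$ depends on the variables from $I$ and realizes
$p^{(l)}$, while $g_I$ depends on the other variables and realizes
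$q^{(n-l)}$. (If $l=n$ then $g_I=1$.) The manifold $D(f_I,g_I)$ is the
product of $Z(f_I)\subset\R^l$ and $D(g_I)\subset\R^{n-l+1}$. There are
$\binom nl$ sets $I$ of size $l$. We get a pair $(f,g)$ with
$$\rho(D(f,g))\ge n!\,(2m)^n\Bigl(\sum_{l=1}^{n}2^{-l}p^{(l)}q^{(n-l)}
-o(1)\Bigr).$$

By Lemma \ref{stable} the same bound holds for $Z(f-\eps w,\,w^2-g)$ if
$\eps>0$ is small. Elimination of $w$ identifies this manifold with
$Z(f^2-\eps^2g)$. The polynomial $f^2-\eps^2g$ has degree at most $2m+4$ in
each variable. Therefore
$$2^{1-n}p^{(n)}+\sum_{l=1}^{n-1}2^{-l}p^{(l)}q^{(n-l)}$$
is a $Z$-density. Start with $p^{(n)}=0$, iterate and pass to the limit.
\end{proof}

\begin{exa}\label{surfaces}
Substituting the densities of Example \ref{seeds} we get the $Z$-densities
$$\tfrac18(1+6T+T^2)\qquad\text{and}\qquad\tfrac38$$
in dimension $3$. They correspond to the surfaces of Bihan and Brugall\'e.
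\end{exa}

\subsection{Islands on a surface}
\begin{lem}\label{thicken}
For polynomials $f,g$ on $\R^n$ and small $\eps>0$ we have
$\iota(\eps g-f^2)\ge\iota(f,g)$.
\end{lem}
\begin{proof}
The islands of $g$ on $Z(f)$ have disjoint compact neighborhoods in $\R^n$
whose frontiers miss $\{f=0,\ g\ge0\}$. For small $\eps$ the function
$\eps g-f^2$ is negative on these frontiers. It is positive at some point of
each island.
\end{proof}

\begin{defn}
Let $\ell=[\ell_1,\ell_2,\ell_3]$, $\ell_i=(a_i,c_i)$, be a format of pairs.
We denote by $\Psi(\ell)$ the supremum of the numbers $\kappa$ with the
following property: for all large $k$ there is a pair $(f,g)$ of format
$k\ell+O(1)$ such that $\iota(f,g)\ge\kappa k^3$.
\end{defn}

The function $\Psi$ is symmetric in $\ell_1,\ell_2,\ell_3$. By Lemma
\ref{gridlem} it is superadditive in each of them. We compare it with the
function
\begin{multline*}
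\Phi(\ell)=\tfrac94a_1a_2a_3
+\tfrac12(a_1a_2c_3+a_1c_2a_3+c_1a_2a_3)\\
+\tfrac78(a_1c_2c_3+c_1a_2c_3+c_1c_2a_3),
\end{multline*}
which is symmetric and additive in each $\ell_i$.

\begin{prop}\label{transverse}
We have $\Psi\ge\Phi$.
\end{prop}
\begin{proof}
Since $(a_i,c_i)=(a_i,0)+(0,c_i)$ we may assume that $f$ and $g$ depend on
complementary sets of variables. If $f$ depends on all three variables we
take $g=1$ and get $\frac38\cdot6a_1a_2a_3$ from Example \ref{surfaces}.
Suppose that $f$ depends on $x_1,x_2$. Up to terms of lower order, it can
have $a_1a_2k^2$ ovals while $g(x_3)$ has $c_3k/2$ islands. Finally,
$f(x_1)$ can have $a_1k$ roots while $g(x_2,x_3)$ has
$\frac7{16}\cdot2c_2c_3k^2$ islands, by Proposition \ref{plane}. In each
case the islands on $Z(f)$ are the products.
\end{proof}

If $c_i=2a_i$ then Proposition \ref{transverse} and Lemma \ref{thicken}
yield the $D$-density $\frac{21}{64}$, i.e. the known bound
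$\delta_{0,3}\ge\frac{21}8$. We shall see that $\Psi>\Phi$ for some formats.

\section{Surfaces made of floors}\label{floors}
In this section we turn a triple $(P,Q,G)$ of polynomials in $x,y$ into the
pair
\begin{equation}\label{fg}
f=A(z)P+B(z)Q,\qquad g=zG,
\end{equation}
where
$$A(z)=\sum_{\substack{0\le j\le H\\ j\text{ even}}}\tau^{j^2}z^j,\qquad
B(z)=\sum_{\substack{0\le j\le H\\ j\text{ odd}}}\tau^{j^2}z^j$$
and $\tau>0$ is small. The surface $\{f=0\}$ consists of $H$ copies of the
plane blown up at the points $P=Q=0$. These are the {\em floors}. They are
joined alternately along the curves $\{P=0\}$ and $\{Q=0\}$, cf. \cite{V1},
\cite{IV}, \cite{A}.

\begin{prop}\label{floorprop}
Let $H\ge6$ and $H'=\lfloor H/2\rfloor-2$. Suppose that a format of triples
$[(a_1,a_1,c_1),(a_2,a_2,c_2)]$ carries a list of blocks, each of which is
assigned one of the three types below. Then the format of pairs
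$[(a_1,c_1),(a_2,c_2),(H,1)]$ carries the following list.
\begin{itemize}
\item For each block $(P_0,1,G_0)$ of the first type, $H'$ copies of each of
the blocks $(P_0+w^2,\,G_0)$ and $(P_0-w^2,\,-G_0)$.
\item For each block $(1,Q_0,G_0)$ of the second type, $H'$ copies of each
of the blocks $(Q_0+w^2,\,G_0)$ and $(w^2-Q_0,\,-G_0)$.
\item For each block $(P_0,Q_0,G_0)$ of the third type, $H-2$ copies of the
block $(P_0+wQ_0,\,wG_0)$ restricted to $w\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
The function $r=B/A$ is odd, it has no real poles and it is positive for
$z>0$. At $z=\tau^{-2j}$ the monomial $\tau^{i^2}z^i$ equals
$\tau^{(i-j)^2-j^2}$. Hence for small $\tau$ and $0\le j\le H$ we have
$r(\tau^{-2j})\le3\tau$ if $j$ is even and $r(\tau^{-2j})\ge1/(3\tau)$ if
$j$ is odd. Thus for $1\le j\le H-1$ the interval
$(\tau^{-2j+2},\tau^{-2j-2})$ contains a local extremum $z_j$ of $r$. For
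even $j$ it is a minimum with $r(z_j)\le3\tau$, and for odd $j$ it is a
maximum with $r(z_j)\ge1/(3\tau)$. The $2H-2$ points $\pm z_j$ are distinct,
while $\deg(B'A-A'B)\le2H-2$. Therefore these critical points are
non-degenerate and there are no others. In particular, maxima and minima
alternate and $z_1<\dots<z_{H-1}$.

Choose a triple $(P,Q,G)$ as in Definition \ref{carry} and define $f,g$ by
\eqref{fg}. Let $2\le j\le H-2$. If $j$ is even then $r=r(z_j)+w^2$ for an
analytic coordinate $w$ on $(z_{j-1},z_{j+1})$. As $\tau\to0$ we have
$r(z_j)\to0$, and the range of $w$ exhausts $\R$. On this interval and on its
mirror image in $\{z<0\}$ we have, respectively,
$$f/A=P\pm(r(z_j)+w^2)Q,\qquad g/|z|=\pm G.$$
Consider a block of the first type. In its chart $\lambda^1P$, $\lambda^2Q$
and $\lambda^3G$ are close to $P_0$, $1$ and $G_0$. Multiply the two
functions above by $\lambda^1$ and $\lambda^3$ and take
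$w\sqrt{\lambda^1/\lambda^2}$ for the new third coordinate. We get
approximations of the two required blocks.

If $j$ is odd we choose $w$ so that $1/r=1/r(z_j)+w^2$. Since $B$ has the
sign of $z$, this time
$$f/|B|=\pm Q+(1/r(z_j)+w^2)P,\qquad g/|z|=\pm G.$$
This treats the second type in the same way. There are at least $H'$ values
of $j$ of each parity, and the intervals with $j$ of the same parity are
disjoint.

For the third type we use the coordinate $w=r\lambda^1/\lambda^2$ on the set
$\{z_j<|z|<z_{j+1}\}$, $1\le j\le H-2$. Its range exhausts $\R^*$.
It remains to note that the charts coming from distinct plane blocks lie
over disjoint subsets of the plane.
\end{proof}

In particular, a block of the first or of the second type contributes
$H'\mu(P_0,G_0)$ or $H'\mu(Q_0,G_0)$ to $\iota(f,g)$. So we look for pairs of
plane curves with large $\mu$.

\section{A pair of plane curves}\label{pair}
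\subsection{The tile}
The union of the curves $u=\pi_k(x)$ and $E(x,u)=0$ below is a version of
the reducible trigonal curve from \cite{Br}. There it is obtained with the
help of real rational graphs, and then its nodes are smoothed. We obtain it
by a perturbation and keep the two components apart.

Let $k\ge2$ and $R(x)=\pi_k(-x)\pi_k(-\eta x)/k!$ for a small $\eta>0$. Let
$c_0(x)$ be the sum of $\pi_k(-x)$ and the remainder of $R(x)-\pi_k(-x)$
modulo $\pi_k(x)$. Then
$$R=c_1\pi_k+c_0,\qquad\deg c_0=\deg c_1=k,$$
for some polynomial $c_1$. As $\eta\to0$ we have $c_0(x)\to\pi_k(-x)$. Fix
$\eta$ so small that $R$ has $2k$ simple positive roots and $c_0$ has $k$
simple positive roots. Both polynomials are positive for $x\le0$. For a
small $\theta>0$ put
$$E(x,u)=u(u-\pi_k(x))+\theta\bigl(c_1(x)u+c_0(x)\bigr),$$
so that
\begin{equation}\label{values}
E(x,0)=\theta c_0(x),\qquad E(x,\pi_k(x))=\theta R(x).
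\end{equation}
Finally, for a still smaller $s>0$ we substitute $u=s(y+y^{-1})$ and define
$$P_0(x,y)=u-\pi_k(x),\qquad G_0(x,y)=E(x,u).$$

\begin{lem}\label{tile}
On $(\R^*)^2$ we have $\mu(P_0,\,xyG_0)\ge10k-8$.
\end{lem}
\begin{proof}
The critical values of $\pi_k$ are non-zero, so $0$ is a regular value of
$P_0$ for small $s$. The map $y\mapsto u$ preserves the sign. It covers the
set $|u|\ge2s$ twice and has folds over $u=\pm2s$. Thus we can look for the
components of the sets \eqref{twosets} in the $(x,u)$-plane, where they are
among the regions on which
$$xu\,(u-\pi_k)\,E\le0.$$
There are three families of them.

(a) Consider one of the $k-1$ lenses bounded by $u=0$ and $u=\pi_k(x)$
between consecutive roots of $\pi_k$. By \eqref{values} we have $E>0$ on
its boundary. If $\theta$ is small then $E<0$ at a chosen interior point.
Hence the open lens contains a compact component of $\{E\le0\}$ with
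$E\not\equiv0$. In the open lens $x<0$ and $u(u-\pi_k)<0$, so the sign is the
required one. For small $s$ this component has two inverse images, and
$P_0\neq0$ on them. The total contribution is $4(k-1)$.

For the other two families take a segment in $\{x>0\}$ whose interior
contains all roots of $R$ and $c_0$. Over this segment $\pi_k>0$ and
$E=(u-u_0(x))(u-u_1(x))$, where $u_0=O(\theta)$ and $u_1=\pi_k+O(\theta)$.
By \eqref{values} the function $u_0$ has the sign of $c_0$ and the function
$\pi_k-u_1$ has the sign of $R$.

(b) Near the graph of $\pi_k$ the function $xuE$ has the sign of $u-u_1$.
There the sets \eqref{twosets} are $\{u_1\le u\le\pi_k\}$ and
$\{\pi_k\le u\le u_1\}$. They lie over $\{R\ge0\}$ and $\{R\le0\}$
respectively. Each of the $2k-1$ segments between consecutive roots of $R$
gives a compact component of one of them, a bigon. Each bigon has two
inverse images. The total contribution is $2(2k-1)$.

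(c) Near $u=0$ we have $P_0<0$, and $xuE$ has the sign of $u(u_0-u)$.
Consider one of the $k-1$ lenses bounded by $u=0$ and $u=u_0(x)$ between
consecutive roots of $c_0$. For small $s$ its interior meets $\{|u|>2s\}$.
The inverse image of the closed lens is compact and is open in
$\{P_0\le0,\ xyG_0\ge0\}$. So it contains a component of this set on which
$G_0\not\equiv0$ and $P_0\ne0$. The total contribution is $2(k-1)$.
\end{proof}

\subsection{Patchworking the tiles}
\begin{prop}\label{pairprop}
For $k\ge4$ there exist a polynomial $P$ of multidegree $[k+1,k+2]$ and a
polynomial $G$ of multidegree $[k+2,3k+4]$ such that
$$\mu(P,G)\ge(k-3)(10k-8).$$
\end{prop}
\begin{proof}
For $j=0,\dots,k$ and $t>0$ put $y_j=t^{2j}y$ and
\begin{align*}
x_j&=x, & M_j&=1 &&\text{if $j$ is even},\\
x_j&=t^{-2/k}x^{-1}, & M_j&=(t^{1/k}x)^{k+1} &&\text{if $j$ is odd}.
\end{align*}
Let $P_1(x,y)=\frac s2(y+y^{-1})-\pi_k(x)$ and define
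$$P=y\sum_{j=0}^kt^{j^2}y^jM_jP_1(x_j,y_j),\qquad
G=xy^2\sum_{j=0}^kt^{3j^2}y^{3j}M_jG_0(x_j,y_j).$$
The monomials of $P_1$ are $y^{\pm1}$ and $x^i$, and those of $G_0$ are
$y^{\pm2}$, $x^iy^{\pm1}$ and $x^i$, where $0\le i\le k$. Hence $P$ and $G$
are polynomials of the required multidegrees.

Fix $j$ with $2\le j\le k-2$ and let $(x_j,y_j)$ vary in a compact subset of
$(\R^*)^2$. Divide $P$ by $t^{j^2}y^{j+1}M_j$ and $G$ by
$t^{3j^2}xy^{3j+2}M_j$. We estimate the summands with index $j'\ne j$ as
$t\to+0$. Let $e=|j'-j|$, so that $y_{j'}^{\pm1}=O(t^{-2e})$.

If $e$ is odd then $M_{j'}/M_j=O(t^{1+1/k})$ and $x_{j'}^k=O(t^{-2})$. The
orders in $t$ of the summands of $P$ and of $G$ are at least
$$1+\tfrac1k+\min(e^2-2e,\ e^2-2)\quad\text{and}\quad
1+\tfrac1k+\min(3e^2-4e,\ 3e^2-2e-2).$$
Both numbers are at least $\frac1k$.

If $e$ is even then $M_{j'}=M_j$ and $x_{j'}=x_j$. The summand of $G$ has
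order at least $3e^2-4e>0$. The summand of $P$ has order at least $e^2-2e$,
which is positive unless $e=2$. The summands with $j'=j\pm2$ tend to
$\frac s2y_j^{\pm1}$, and together with $P_1$ they add up to $P_0$.

Thus the normalized pair tends to $(P_0,G_0)(x_j,y_j)$. The product of the
two normalizing monomials has the sign of $x_jy_j$. So in every quadrant the
pair $(P,G)$, multiplied by positive functions, tends to
$\pm(P_0,x_jy_jG_0)$. The common sign does not affect $\mu$. For small $t$
the $k-3$ charts are disjoint, since in the $j$th chart $|y|$ is of order
$t^{-2j}$. It remains to apply Lemmas \ref{stable} and \ref{tile}.
\end{proof}

\begin{rmk}
The tropical limits of $\{P=0\}$ and $\{G=0\}$ share a vertex for each tile.
The two curves have about $4k^2$ intersection points, and almost every one
of them accounts for one bigon. In the transverse position of Example
\ref{muexa} an intersection point contributes only $\frac12$ to $\mu$.
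\end{rmk}

\section{Statement of the main theorems}\label{statements}
\subsection{The number of components}
\begin{thm}\label{main0}
There exist real polynomials $F_d$ of degree $d$ in three variables such
that $\{F_d\ge0\}$ has at least $(\frac{577}{1728}-o(1))d^3$ compact
components. There exist non-singular real hypersurfaces of degree $d$ in
$\rp^4$ with at least $(\frac{121}{432}-o(1))d^4$ components. We have
$$\delta_{0,3}\ge\frac{577}{216},\qquad\zeta_{0,4}\ge\frac{121}{432}.$$
\end{thm}

Let $\zeta^{\circ}_n$ and $\delta^{\circ}_n$ be the bounds of Bihan and
Brugall\'e. They are defined for $n\ge3$ by turning \eqref{bihan} into
equalities, starting from $\zeta^\circ_1=\delta^\circ_1=1$,
$\zeta^\circ_2=\frac12$ and $\delta^\circ_2=\frac74$.

\begin{cor}\label{alln}
We have $\zeta_{0,n}>\zeta^\circ_n$ for every $n\ge4$ and
$\delta_{0,n}>\delta^\circ_n$ for every $n\ge3$.
\end{cor}

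\subsection{The first Betti number}
\begin{thm}\label{main1}
There exist non-singular real hypersurfaces $X_d$ of degree $d$ in $\rp^4$
such that
$$b_0(\R X_d)\sim\frac{d^4}{42},\qquad b_1(\R X_d)\sim\frac{10}{21}\,d^4.$$
They are asymptotically maximal. We have
$$\frac{10}{21}\le\zeta_{1,4}\le\frac12,\qquad
\frac{47}{12}\le\delta_{1,3}\le4.$$
\end{thm}

\section{Proof of the main theorems}\label{proofs}
\subsection{The key lemma}
\begin{lem}\label{key}
Let $m$ be a positive integer and $\ell=[(1,2),(1,6),(m,0)]$. Then
$$\Psi(\ell)\ge\frac{69}4m=\Phi(\ell)+\frac m2.$$
\end{lem}
\begin{proof}
We have $\Phi(\ell)=(\frac94+4+\frac{21}2)m=\frac{67}4m$. Below we omit
bounded summands in formats and summands $o(k^2)$ in counts. Apply Lemma
\ref{gridlem} to triples of polynomials in $x,y$ with
\begin{align*}
\ell_{1,1}&=(k,0,k), & \ell_{1,2}&=(0,k,k),\\
\ell_{2,1}&=(k,0,3k), & \ell_{2,2}&=(0,k,3k).
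\end{align*}
At the points $(1,1)$ and $(2,2)$ of the grid we put the blocks $(P,1,G)$
and $(1,P,G)$, where $P$ and $G$ are given by Proposition \ref{pairprop}.
They are of the first and of the second type in the sense of Proposition
\ref{floorprop}, and each of them has $\mu\ge10k^2$.

The format at the point $(1,2)$ is $[(k,0,k),(0,k,3k)]$. We split it once
more by writing
$$(k,0,k)=(k,0,0)+(0,0,k),\qquad(0,k,3k)=(0,k,0)+(0,0,3k).$$
By Lemma \ref{gridlem} it carries the three blocks
$$(\pi_k(x),\,1,\,\pi_{3k}(y)),\qquad(1,\,\pi_k(y),\,\pi_k(x)),\qquad
(1,\,1,\,h_{[k,3k]}).$$
We assign them the first, the second and the first type. By Example
\ref{muexa} and Proposition \ref{plane} their values of $\mu$ are at least
$\frac32k^2$, $\frac12k^2$ and $2\cdot\frac7{16}\cdot6k^2=\frac{21}4k^2$. At
the point $(2,1)$ we do the same with the first two members of the triples
interchanged.

Thus the format $[(k,k,2k),(k,k,6k)]$ carries a list of blocks of the first
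two types whose values of $\mu$ add up to at least
$$2\cdot10k^2+2\Bigl(\frac32+\frac12+\frac{21}4\Bigr)k^2=\frac{69}2k^2.$$
Proposition \ref{floorprop} with $H=mk$ gives a pair of format $k\ell+O(1)$
with $\iota(f,g)\ge(\frac{69}4m-o(1))k^3$.
\end{proof}

\subsection{Proof of Theorem \ref{main0} and Corollary \ref{alln}}
Let
$$\ell=[(1,2),(3,6),(3,6)],\qquad\text{so that}\qquad\Phi(\ell)=\frac{567}4.$$
We use superadditivity first in the second argument and then in the third
one:
\begin{align*}
\Psi(\ell)\ge{}&\Psi[(1,2),(1,6),(3,0)]+\Psi[(1,2),(1,6),(0,6)]\\
&+\Psi[(1,2),(2,0),(1,6)]+\Psi[(1,2),(2,0),(2,0)].
\end{align*}
Lemma \ref{key} applies to the first summand with $m=3$ and, after a
permutation of the variables, to the third summand with $m=2$. To the other
two summands we apply Proposition \ref{transverse}. Since $\Phi$ is additive
we get
$$\Psi(\ell)\ge\frac{567}4+\frac32+1=\frac{577}4.$$

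If $(f,g)$ has format $k\ell+O(1)$ then $\eps g-f^2$ has multidegree
$a=[2k,6k,6k]+O(1)$, and $|a|\sim432k^3$. By Lemma \ref{thicken} it can have
$(\frac{577}{1728}-o(1))|a|$ islands. By Lemma \ref{double} the constant
$\frac{577}{1728}$ is a $D$-density in dimension $3$. Proposition
\ref{transfer} gives $\delta_{0,3}\ge\frac{577}{216}$, and its proof gives
the polynomials $F_d$.

Now apply Proposition \ref{recursion} with $n=4$, using this density and
the constant terms of the densities from Examples \ref{seeds} and
\ref{surfaces}. We obtain the $Z$-density
$$\frac87\Bigl(\frac12\cdot\frac{577}{1728}
+\frac14\cdot\frac12\cdot\frac7{16}
+\frac18\cdot\frac38\cdot\frac12\Bigr)=\frac{121}{432}.$$
By Proposition \ref{transfer} this proves Theorem \ref{main0}.

The right-hand sides of \eqref{bihan} are increasing in all their arguments,
and for $n\ge4$ they contain the term $\zeta_{0,n-3}\delta_{0,3}$. Since
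$\frac{577}{216}>\frac{21}8=\delta^\circ_3$, Corollary \ref{alln} follows by
induction. The entries $\zeta_{0,5}$ and $\zeta_{0,6}$ in Figure
\ref{numbers} are computed from \eqref{bihan} in the same way. \qed

\subsection{Proof of Theorem \ref{main1}}
\begin{lem}\label{solid}
The polynomial $\frac1{96}(1+47T+47T^2+T^3)$ is a $D$-density in
dimension~$3$.
\end{lem}
\begin{proof}
Let $h=h_{[k,k]}$ be given by Proposition \ref{plane}. Omitting summands
$o(k^2)$ we have $\iota(-h)\ge\frac78k^2$ and $\iota(h)\ge\frac18k^2$. Apply
Lemma \ref{gridlem} with $\ell_{i,1}=(k,0,0)$ and $\ell_{i,2}=(0,k,0)$,
$i=1,2$. The resulting format carries the blocks $(h,1,1)$ of the first
type, $(1,h,1)$ of the second type and the two blocks
$$(\pi_k(x),\pi_k(y),1),\qquad(\pi_k(y),\pi_k(x),1)$$
of the third type. Apply Proposition \ref{floorprop} with $H=k$ and forget
the second members of the pairs. We see that the multidegree $[k+2,k+2,k]$
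carries, up to a bounded number of copies,
\begin{itemize}
\item $k$ copies of $h+w^2$,
\item $k/2$ copies of $h-w^2$ and $k/2$ copies of $w^2-h$,
\item $2k$ blocks whose zero set is the surface $J$ of Example \ref{join}.
\end{itemize}

Each island of $\pm h$ gives an island of $\pm h-w^2$. Furthermore,
$Z(h+w^2)=D(-h)$ and $Z(h-w^2)=D(h)$, so Lemma \ref{double} applies to these
surfaces. Hence there is a polynomial $f$ of this multidegree such that, up
to $o(k^3)$,
\begin{align*}
\iota(f)&\ge\tfrac k2\,\iota(h)\ge\tfrac1{16}k^3,\\
\iota(-f)&\ge k\,\iota(-h)+\tfrac k2\,\iota(h)\ge\tfrac{15}{16}k^3,\\
\rho_1(Z(f))&\ge2k\,\iota(h)+2k\,\iota(-h)+2k\cdot k^2\ge4k^3.
\end{align*}
We may assume that $0$ is a regular value of $f$. By Lemma \ref{double} we
get $\rho_0(D(f))\ge\frac1{16}k^3$ and $\rho_1(D(f))\ge\frac{47}{16}k^3$, up
to $o(k^3)$. It remains to divide by $6k^3$ and to recall that
$\rho_i=\rho_{3-i}$.
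\end{proof}

Combine Lemma \ref{solid} with Examples \ref{seeds} and \ref{surfaces}.
Proposition \ref{recursion} with $n=4$ gives the $Z$-density
\begin{multline*}
\frac87\Bigl(\frac12\cdot\frac{1+47T+47T^2+T^3}{96}
+\frac14\cdot\frac{1+T}2\cdot\frac{1+14T+T^2}{16}\\
+\frac18\cdot\frac{1+6T+T^2}8\cdot\frac{1+T}2\Bigr)
=\frac{1+20T+20T^2+T^3}{42}.
\end{multline*}
By Proposition \ref{transfer} its coefficients are asymptotic lower bounds
for the numbers $b_i(\R X_d)/d^4$ of some non-singular hypersurfaces $X_d$.
These coefficients add up to $1$. By the Smith--Thom inequality all four
bounds are asymptotic equalities, and the hypersurfaces $X_d$ are
asymptotically maximal.

Lemma \ref{solid} and Proposition \ref{transfer} also give
$\delta_{1,3}\ge8\cdot\frac{47}{96}=\frac{47}{12}$. The two upper bounds
follow from the equality $b_1=b_2$ and the Smith--Thom inequality, as the
total Betti number of the complex variety is $d^4+O(d^3)$ for a hypersurface
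and $8k^3+O(k^2)$ for a double space. \qed

\end{document}
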